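\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\la}{\langle a\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{frontmatter}
\title{On the Critical Field Strength for the Inhibition of\\
Thermal Convection under Zero Resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the magnetic Rayleigh--B\'enard problem for a non-resistive fluid between rigid plates. Jiang and Jiang proved stability for a strong vertical field and instability for a weak one, and left a gap between the two ranges. We close this gap. For all Prandtl numbers and horizontal periods there is a single critical Chandrasekhar number $Q_c$. The rest state is nonlinearly stable for $Q>Q_c$ and nonlinearly unstable for $Q<Q_c$. We also give an explicit stability criterion with the optimal constant, and a two-term expansion of the threshold for strong fields. The onset is oscillatory and the linearized problem is not self-adjoint. The main step is to show that its leading eigenvalues can cross the imaginary axis in one direction only.
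\end{abstract}
\begin{keyword}
Magnetic inhibition; Rayleigh--B\'enard problem; Non-resistive MHD fluid; Critical number; Overstability
\end{keyword}
\end{frontmatter}

\section{Introduction}

A fluid layer heated from below begins to convect once buoyancy outweighs viscous and thermal damping. If the fluid conducts electricity, a vertical magnetic field delays this transition. The linear theory of this effect is due to Thompson and Chandrasekhar, see \cite[Chapter IV]{Ch}. Galdi \cite{Ga} justified it for the nonlinear equations with positive resistivity.

Without resistivity, the non-dimensional magnetic Boussinesq equations are
\begin{equation}\label{euler}
\begin{cases}
v_t+v\cdot\nabla v-\Delta v+\nabla p=Q\,B\cdot\nabla B+R\theta e_3,\\
P(\theta_t+v\cdot\nabla\theta)-\Delta\theta=Rv_3,\\
B_t+v\cdot\nabla B=B\cdot\nabla v,\qquad \dv v=\dv B=0 .
\end{cases}
\end{equation}
Here $v$ is the velocity, $B$ the magnetic field, and $\theta$ the deviation from the linear temperature profile. The positive constants $R^2$, $Q$ and $P$ are the Rayleigh, Chandrasekhar and Prandtl numbers. The equations are posed in
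$$\Omega:=(\mathbb{R}/2\pi L_1\mathbb{Z})\times(\mathbb{R}/2\pi L_2\mathbb{Z})\times(0,1),\qquad (v,\theta)|_{\partial\Omega}=0 .$$
The rest state is $(v,\theta,B)=(0,0,e_3)$. We write $R_0$ for the critical value of $R$ in the absence of a field, see \eqref{R0}.

Jiang and Jiang \cite{JJ} gave the first proof of magnetic inhibition for \eqref{euler}. They obtained stability for $R<R_0$, and also under two variational conditions, which hold if
\begin{equation}\label{JJcond}
Q>R^2(1+4/P)^2/8 .
\end{equation}
They obtained instability for $R>R_0$ when $Q$ is small; their condition includes $Q\leqslant 1$. To our knowledge these criteria have not been improved since.

For the related Rayleigh--Taylor problem a sharp criterion is known \cite{Wa}, because the threshold is given by a variational principle. No such principle is available here, since for $Q>0$ instability sets in through a pair of imaginary eigenvalues. Between stress-free plates the normal modes are sines and the threshold can be computed \cite{Ch,KC}. At zero resistivity and horizontal wave number $a$ it is
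\begin{equation}\label{free}
R^2=\frac{a^2+\pi^2}{a^2}\big((a^2+\pi^2)^2+\QQ\big),\qquad \QQ:=\frac{\pi^2P^2Q}{1+P}.
\end{equation}
Between rigid plates all the sines of one parity are coupled. It is then not even clear that the stable values of $R$, or of $Q$, form an interval.

We prove that one strictly increasing curve $R=R_c(Q)$ separates nonlinear stability from nonlinear instability, and that
$$R_c^2>R_0^2+\QQ,\qquad R_c^2=\QQ+(5+o(1))\QQ^{4/5}\quad\text{as }\QQ\to\infty .$$
Condition \eqref{JJcond} implies $\QQ>\frac32\pi^2R^2$. It therefore asks for more than fourteen times the value of $Q$ that is needed. Overstability in strong fields was studied by asymptotic methods in \cite{Gi}, and we do not claim that the expansion is new at the formal level.

Section \ref{s2} states the results in Lagrangian coordinates. Section \ref{s3} constructs the critical curve. Sections \ref{s4} and \ref{s5} prove stability and instability.

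\section{Main results}\label{s2}

\subsection{Reformulation}

We use the formulation of \cite[Section 2.1]{JJ}. Let $\zeta=y+\eta$ be the flow map of $v$, starting from a volume-preserving map that fixes $\partial\Omega$. Assume that $B\circ\zeta=\partial_3\zeta$ initially; this relation then persists. Let $\A$ be the cofactor matrix of $I+\nabla\eta$, and set
$$(\nabla_\A f)_i:=\A_{ij}\partial_jf,\qquad \dv_\A u:=\dv(\A^{T}u),\qquad \Delta_\A f:=\dv(\A^{T}\A\nabla f).$$
Then $(u,\vartheta,q):=(v,\theta,p)\circ\zeta$ solves the \emph{transformed MB problem}
\begin{equation}\label{MB}
\begin{cases}
\eta_t=u,\qquad u_t-\Delta_\A u+\nabla_\A q=Q\partial_3^2\eta+R\vartheta e_3,\\
P\vartheta_t-\Delta_\A\vartheta=Ru_3,\\
\det(I+\nabla\eta)=1,\qquad \dv_\A u=0,\qquad (\eta,u,\vartheta)|_{\partial\Omega}=0 .
\end{cases}
\end{equation}
The resolvent problem for its linearization is
\begin{equation}\label{res}
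\begin{cases}
\lambda^2\eta-\lambda\Delta\eta-Q\partial_3^2\eta+\nabla q-R\vartheta e_3=f,\qquad \dv\eta=0,\\
P\lambda\vartheta-\Delta\vartheta-R\lambda\eta_3=g,\qquad (\eta,\vartheta)|_{\partial\Omega}=0 .
\end{cases}
\end{equation}
We call $\lambda$ an \emph{eigenvalue} if \eqref{res} with $(f,g)=0$ has a solution $(\eta,\vartheta)\ne0$ in $H^2$.

\subsection{Simplified notations}

We write $\|\cdot\|_m$ for the norm of $H^m(\Omega)$, and set $\Delta_{\rm h}:=\partial_1^2+\partial_2^2$ and $\Lambda:=(1-\Delta_{\rm h})^{1/2}$. Horizontal frequencies are denoted by $k\in L_1^{-1}\mathbb{Z}\times L_2^{-1}\mathbb{Z}$, with $a:=|k|$ and $\la:=(1+a^2)^{1/2}$. The relation $A\lesssim B$ means $A\leqslant CB$, where $C$ may depend on $\Omega$, the physical parameters and the indices of the norms. The number $R_0$ is defined by
\begin{equation}\label{R0}
\frac1{R_0}:=\sup\Big\{\frac{2\int w_3\phi\,{\rm d}y}{\|\nabla(w,\phi)\|_0^2}\ :\ 0\ne(w,\phi)\in H^1_0,\ \dv w=0\Big\}.
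\end{equation}
For an integer $N\geqslant2$ we put $M:=(\Lambda^2+t)^N$. For $\U=(\eta,\vartheta,q)$ and $u=\eta_t$ we define
\begin{align*}
\G_T(\U)^2:={}&\sup_{0\leqslant t<T}\Big(\|M(u,\vartheta)\|_1^2+\frac{\|M\eta\|_2^2}{1+t}\Big)\\
&+\int_0^T\Big(\|M(u_t,\vartheta_t)\|_0^2+\|M(u,\vartheta)\|_2^2+\frac{\|M\eta\|_2^2+\|M\nabla q\|_0^2}{(1+t)^2}\Big){\rm d}t .
\end{align*}

\subsection{Critical numbers}

\begin{thm}\label{T1}
Let $P,L_1,L_2>0$. There is a continuous, strictly increasing bijection $R_c:(0,\infty)\to(R_0,\infty)$ such that the following holds for every $Q>0$.
\begin{enumerate}
\item[(1)] If $R<R_c(Q)$, there is no eigenvalue with $\Re\lambda\geqslant0$.
\item[(2)] If $R=R_c(Q)$, there are eigenvalues $\pm i\omega\neq0$, and none with $\Re\lambda>0$.
\item[(3)] If $R>R_c(Q)$, there is an eigenvalue with $\Re\lambda>0$.
\end{enumerate}
Moreover, with $\QQ$ as in \eqref{free},
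\begin{gather}
R_c(Q)^2>R_0^2+\QQ,\label{lower}\\
R_c(Q)^2=\QQ+(5+o(1))\QQ^{4/5}\quad\text{as }\QQ\to\infty,\text{ uniformly in }P.\label{asym}
\end{gather}
\end{thm}

The \emph{critical Chandrasekhar number} $Q_c(R)$ is the inverse function of $R_c$, extended by $0$ for $R\leqslant R_0$. Thus $R<R_c(Q)$ if and only if $Q>Q_c(R)$.

The proof starts from a sine expansion, as in Jeffreys \cite{Je}, which reduces the eigenvalue problem to a scalar equation $\sum c_m/z_m(\lambda)=0$. We divide its zeros into two kinds that cannot turn into each other. At an imaginary zero of the first kind, the numbers $z_m$ lie close to one line through the origin. This determines the direction in which the zero moves with $R$ and with $Q$. Zeros of the second kind reach the imaginary axis only after instability has set in.

\subsection{Stability result}

\begin{thm}\label{T2}
Let $Q>Q_c(R)$ and $N\geqslant2$. There are $\delta_0,C>0$ with the following property. Suppose that $(\eta^0,u^0,\vartheta^0)$ vanishes on $\partial\Omega$, that $\det(I+\nabla\eta^0)=1$ and $\dv_{\A^0}u^0=0$, and that
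$$\mathcal{I}:=\|\Lambda^{2N}\eta^0\|_2+\|\Lambda^{2N}(u^0,\vartheta^0)\|_1\leqslant\delta_0 .$$
Then \eqref{MB} has a global solution $\U$ with these initial data, and $\G_\infty(\U)\leqslant C\mathcal{I}$. In particular,
$$\|\eta(t)\|_2\leqslant C\mathcal{I}(1+t)^{1/2-N},\qquad \|(u,\vartheta)(t)\|_1\leqslant C\mathcal{I}(1+t)^{-N}.$$
The solution is unique (up to a function of $t$ added to $q$) among those with $\G_T<\infty$ for all finite $T$.
\end{thm}

\begin{rem}
By \eqref{lower}, the theorem applies whenever
$$R^2\leqslant R_0^2+\frac{\pi^2P^2}{1+P}\,Q .$$
By \eqref{asym}, the coefficient of $Q$ cannot be increased.
\end{rem}

\begin{rem}
For $N=2$, data that are small in $H^6\times H^5\times H^5$ are admissible, with no compatibility conditions on time derivatives. The data in \cite[Theorem 2.1]{JJ} lie in $H^7\times H^6\times H^6$ and satisfy such conditions. On the other hand, we estimate only two normal derivatives, and we allow the highest tangential norm of $\eta$ to grow like $t^{1/2}$. Since $\|\nabla\eta\|_{L^\infty}\lesssim\mathcal{I}/(1+t)$, the map $\zeta$ is a diffeomorphism, and one recovers a solution of \eqref{euler}.
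\end{rem}

The trade between decay and regularity that is built into the weight $M$ is the idea behind the two-tier energy method of Guo and Tice \cite{GT}, which was used for non-resistive fluids in \cite{TW,Wa,JJ}. We carry it out with resolvent estimates, so that only the location of the eigenvalues matters.

\subsection{Instability result}

\begin{thm}\label{T3}
Let $0<Q<Q_c(R)$ and $m\geqslant2$. There are $\sigma,\epsilon,C>0$ and a classical solution of \eqref{MB} on $(-\infty,0]$ such that
$$\|(\eta,u,\vartheta)(t)\|_{m+2}\leqslant Ce^{\sigma t}\quad(t\leqslant0),\qquad \|\psi(0)\|_{L^1}\geqslant\epsilon ,$$
where $\psi$ is any of $\eta_{\rm h}$, $\eta_3$, $\partial_3\eta_{\rm h}$, $\partial_3\eta_3$, $u_{\rm h}$, $u_3$, $\vartheta$.
\end{thm}

If this solution is started at time $-T$, its data have size $O(e^{-\sigma T})$ in $H^{m+2}$, and it reaches size $\epsilon$ after time $T$. So the rest state is unstable, however strong a Sobolev norm is used for the data. The only parameters for which we do not decide nonlinear stability are those on the curve $R=R_c(Q)$.

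\section{Proof for the critical numbers}\label{s3}

We shall use the classical Stokes estimate \cite[Chapter I, Proposition 2.3]{Te}. If $\int d\,{\rm d}y=0$, the problem $-\Delta w+\nabla p=f$, $\dv w=d$, $w|_{\partial\Omega}=0$ has a unique solution $(w,\nabla p)$, and
\begin{equation}\label{stokes}
\|w\|_{m+2}+\|\nabla p\|_m\lesssim\|f\|_m+\|d\|_{m+1}\qquad(m\geqslant0).
\end{equation}

\subsection{Resolvent estimates}

Problem \eqref{res} decouples in $k$. In this subsection all functions have a single horizontal frequency $k$.

\begin{lem}\label{L1}
(1) There is $\varepsilon>0$, locally uniform in $R\geqslant0$ and $Q>0$, such that every eigenvalue with $\Re\lambda\geqslant0$ satisfies $\varepsilon\leqslant|\lambda|\leqslant1/\varepsilon$ and belongs to a frequency with $a\leqslant1/\varepsilon$.

(2) Let $\sigma\geqslant0$, and suppose that no eigenvalue has $\Re\lambda\geqslant\sigma$. Then \eqref{res} is uniquely solvable for $\Re\lambda\geqslant\sigma$, the solution operator is holomorphic in $\lambda$, and, uniformly in $\lambda$ and $k$,
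\begin{equation}\label{resest}
\mathcal{N}_\lambda(\eta,\vartheta):=(|\lambda|+\la^{-2})(|\lambda|\|\eta\|_0+\|\eta\|_2)+|\lambda|\|\vartheta\|_0+\|\vartheta\|_2\lesssim\|(f,g)\|_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Re\lambda\geqslant0$ and $f':=f+R\vartheta e_3$. Testing the first equation with $\eta$ gives
$$\lambda^2\|\eta\|_0^2+\lambda\|\nabla\eta\|_0^2+Q\|\partial_3\eta\|_0^2=\int f'\cdot\bar\eta\,{\rm d}y .$$
Multiply by $\bar\lambda$ and take real parts. This yields $|\lambda|\|\nabla\eta\|_0^2\leqslant\|f'\|_0\|\eta\|_0$. One of the other two terms on the left is $\lesssim|\lambda|\|\nabla\eta\|_0^2$: the first if $|\lambda|\leqslant1$, the third otherwise. Hence all three terms are $\lesssim\|f'\|_0\|\eta\|_0$. By Poincar\'e's inequality, and by testing the heat equation with $\vartheta$,
\begin{equation}\label{loop}
\begin{gathered}
(1+|\lambda|\la^2+|\lambda|^2)\|\eta\|_0\lesssim\|f\|_0+R\|\vartheta\|_0,\\
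(|\lambda|+\la^2)\|\vartheta\|_0\lesssim\|g\|_0+R|\lambda|\|\eta\|_0 .
\end{gathered}
\end{equation}
The terms containing $R$ can be absorbed if $|\lambda|$ is small or if $|\lambda|+\la^2$ is large. This proves (1). It also bounds both left-hand sides by $\|(f,g)\|_0$, except for finitely many $k$ and a compact set of $\lambda$.

Now write the first equation as
$$-(\lambda+Q)\Delta\eta+\nabla q=f'-\lambda^2\eta+Qa^2\eta .$$
For fixed $k$, \eqref{res} is thus a compact perturbation of an invertible problem. By the Fredholm alternative it is invertible away from the eigenvalues, with a holomorphic inverse. This gives the same bound on the remaining compact set. Finally, \eqref{stokes} gives $(1+|\lambda|)\|\eta\|_2\lesssim\|f'\|_0+(|\lambda|^2+a^2)\|\eta\|_0$. Together with the $H^2$ estimate for the Laplacian, this proves \eqref{resest}.
\end{proof}

\subsection{The secular equation}

Fix $a>0$ and a parity $j\in\{1,2\}$, and put $\rho:=R^2a^2$. For $m\geqslant0$ let $n_m:=j+2m$ and
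\begin{gather*}
K_m:=a^2+n_m^2\pi^2,\qquad c_m:=n_m^2/K_m,\\
z_m:=\lambda+K_m+\frac{Q(K_m-a^2)}{\lambda}-\frac{\rho}{K_m(K_m+P\lambda)},\qquad F(\lambda):=\sum_{m\geqslant0}\frac{c_m}{z_m}.
\end{gather*}
We also set
$$L:=K_1-K_0,\qquad r:=K_0/K_1,\qquad \tau_m:=(K_m-K_0)/L,\qquad \bar c:=\max\{1,4r\}<4 .$$
For both parities $c_m$ is increasing, and
\begin{equation}\label{arith}
c_1/c_0\geqslant\bar c,\qquad K_0-a^2\leqslant L/3,\qquad \tau_m\leqslant m(m+1)/2 .
\end{equation}
Let $\lambda\ne0$ lie in the closed first quadrant, and let $l\ne m$. Then
\begin{equation}\label{chord}
\frac{z_m-z_l}{K_m-K_l}=1+\frac Q\lambda+\frac{\rho}{K_lK_m}\Big(P\lambda+\frac{K_lK_m}{K_l+K_m+P\lambda}\Big)^{-1}.
\end{equation}
This number has real part $\geqslant1$ and imaginary part $\leqslant0$. For the last term, note that the bracket equals $(K_l+P\lambda)(K_m+P\lambda)/(K_l+K_m+P\lambda)$, whose argument is nonnegative. In particular, at most one $z_m$ vanishes.

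\begin{lem}\label{L2}
A number $\lambda\neq0$ with $\Re\lambda\geqslant0$ is an eigenvalue if and only if $F(\lambda)=0$ for some $a=|k|>0$ and some $j$. At such a zero, $|z_0|\ne|z_1|$.
\end{lem}

\begin{proof}
Consider an eigenfunction of frequency $k$. If $\eta_3=0$, then $\vartheta=0$, and $\eta=0$ by \eqref{loop}. So $\eta_3\ne0$, and $k\ne0$ because $\dv\eta=0$. Write $\lambda\eta_3=e^{ik\cdot y_{\rm h}}\phi(y_3)$ and $D:=a^2-\partial_3^2$. Eliminating $q$ and $\eta_{\rm h}$, we find
\begin{equation}\label{ode}
(\lambda+D-Q\lambda^{-1}\partial_3^2)D\phi=Ra^2\vartheta,\qquad (P\lambda+D)\vartheta=R\phi,
\end{equation}
with $\phi=\phi'=\vartheta=0$ at $y_3=0,1$. Conversely, a solution of \eqref{ode} gives an eigenfunction with $\lambda\eta=e^{ik\cdot y_{\rm h}}(ik\phi'/a^2,\phi)$.

Let $\phi_m:=\int_0^1\phi\sin(n_m\pi y_3)\,{\rm d}y_3$, and choose $j$ so that these are not all zero. Integrating \eqref{ode} against the sines gives $K_mz_m\phi_m=\kappa_0n_m$, where $\kappa_0$ depends only on $\phi''(0)$, $\phi''(1)$, $Q/\lambda$ and $j$. The conditions $\phi'(0)=\phi'(1)=0$ give $\sum n_m\phi_m=0$. If $\kappa_0=0$, exactly one $\phi_m$ is nonzero, which is impossible. So $\kappa_0\ne0$ and $F(\lambda)=0$. Conversely, if $F(\lambda)=0$, the coefficients $\phi_m=n_m/(K_mz_m)=O(m^{-3})$ define a function in $H_0^2(0,1)$ that solves \eqref{ode} weakly, and hence classically.

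Conjugating $F=0$, we get
\begin{equation}\label{weights}
\sum_{m\geqslant0}w_mz_m=0,\qquad w_m:=\frac{c_m}{c_0}\frac{|z_0|^2}{|z_m|^2}.
\end{equation}
Suppose that $|z_0|=|z_1|$, and let $p_m:=\Re\big(z_m\overline{(z_1-z_0)}\big)$. Then $p_1=-p_0>0$ and $w_1\geqslant w_0=1$. By \eqref{chord}, $p_m>p_1$ for $m\geqslant2$. Hence $\sum w_mp_m>0$, contradicting \eqref{weights}.
\end{proof}

We call a zero of $F$ of the \emph{first kind} if $|z_0|<|z_1|$, and of the \emph{second kind} if $|z_0|>|z_1|$.

\subsection{Geometry of an imaginary zero}

Let $F(i\omega)=0$ with $\omega>0$. Put $\gamma:=P\omega$, $\beta:=Q/\omega$ and
$$G_m:=\frac{\rho}{K_m^2+\gamma^2},\quad H_m:=\frac{\gamma G_m}{K_m},\quad S_m:=\omega+H_m,\quad T_m:=\beta(K_m-a^2).$$
Then
$$z_m=X_m-iY_m,\qquad X_m:=K_m-G_m,\qquad Y_m:=T_m-S_m .$$
Both $X_m$ and $Y_m$ increase strictly with $m$. So \eqref{weights} shows that $Z:=-z_0=X-iY$ satisfies
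$$0<X=G_0-K_0,\qquad 0<Y=S_0-T_0 .$$
We define $U,V>0$ and $\xi,\xi',W,\delta$ by
\begin{gather*}
\hat X:=X_1-X_0=L(1+U),\qquad \hat Y:=Y_1-Y_0=\beta L(1+V),\\
\xi:=X/\hat X,\qquad \xi':=Y/\hat Y,\qquad W:=\sum_{m\geqslant1}w_m,\qquad \delta:=|Z|/|z_1| .
\end{gather*}

\begin{lem}\label{L3}
If $i\omega$ is of the second kind, then $\xi,\xi'>5/9$. If it is of the first kind, then:
\begin{enumerate}
\item[(1)] $\xi,\xi'<5/9$, so that $X_m,Y_m>0$ for $m\geqslant1$; also $U\leqslant7/3$ and $V\leqslant2$;
\item[(2)] the slopes $t:=Y/X$ and $t_m:=Y_m/X_m$, $m\geqslant1$, all lie in one interval of the form $[t_*,4t_*]$;
\item[(3)] $W<\delta\leqslant3/(4\bar c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu:=\min\{\xi,\xi'\}$ and $\nu:=\max\{\xi,\xi'\}$. The inequality $|z_0|<|z_1|$ is equivalent to $\xi\hat X^2+\xi'\hat Y^2<(\hat X^2+\hat Y^2)/2$, so it implies $\mu<1/2$. It therefore suffices to assume $\mu\leqslant5/9$, and to prove that the zero is of the first kind and that (1)--(3) hold.

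\emph{Step 1. Elementary inequalities.} For $m\geqslant2$ let
$$U_m:=\frac{G_1-G_m}{K_m-K_1},\qquad V_m:=\frac{H_1-H_m}{\beta(K_m-K_1)} .$$
We claim that
\begin{gather}
V_m\leqslant V,\qquad V_m/V\leqslant U_m/U,\qquad U_m\leqslant U+G_1/(5K_1),\label{e1}\\
(1+U)\big(1-(1-r^2)\xi\big)\leqslant1+r+r^2,\qquad (1+V)(1-\xi')\leqslant4/3 .\label{e2}
\end{gather}
Regard $G$ and $H$ as functions of $K$. Then $H$ is convex, and $H'/G'=\gamma(3K^2+\gamma^2)/(2K^3)$ is decreasing. This gives the first two inequalities in \eqref{e1}. Next,
$$U_m-U=G_1\frac{(K_m-K_0)(\gamma^2-K_0K_1-K_0K_m-K_1K_m)}{(K_m^2+\gamma^2)(K_0^2+\gamma^2)} .$$
If this is positive, then $x:=K_1K_m/\gamma^2<1$, and it is at most $\frac{G_1}{K_1}\frac{x(1-x)}{1+x}\leqslant\frac{G_1}{5K_1}$. Finally, \eqref{e2} follows from
\begin{gather*}
LU\leqslant(1-r^2)G_0=(1-r^2)\big(K_0+\xi L(1+U)\big),\\
\beta LV\leqslant H_0\leqslant T_0+Y\leqslant\beta L/3+\xi'\beta L(1+V).
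\end{gather*}

\emph{Step 2. The zero is of the first kind.} Let $s:=\mu/(1-\mu)\leqslant5/4$. We have $\delta\geqslant\min\{\xi/|1-\xi|,\ \xi'/|1-\xi'|\}\geqslant\min\{1,s\}$. Hence
\begin{equation}\label{Wlow}
W>w_1\geqslant\bar c\min\{1,s^2\},\qquad\text{and so}\qquad \bar c\,(s-W)<1/4 .
\end{equation}
Put $e:=\sum_{m\geqslant2}w_m(\tau_m-1)$. The real and imaginary parts of \eqref{weights} read
\begin{align*}
\varepsilon&:=\xi-W(1-\xi)=\sum_{m\geqslant2}w_m(\tau_m-1)\frac{1+U_m}{1+U},\\
\varepsilon'&:=\xi'-W(1-\xi')=\sum_{m\geqslant2}w_m(\tau_m-1)\frac{1+V_m}{1+V}.
\end{align*}
The one that corresponds to $\mu$ equals $(1-\mu)(s-W)$; in particular $W<s$. We claim that
\begin{equation}\label{claim}
\nu-W(1-\nu)\leqslant\ell(s-W),\qquad \ell:=\max\{8/5,\,1+\bar c/2\}\leqslant8\bar c/5 .
\end{equation}
If $\xi\leqslant\xi'$, then $\varepsilon'\leqslant e\leqslant(1+U)(1-\xi)(s-W)$. This proves \eqref{claim}, since by \eqref{e2}
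\begin{equation}\label{Ubd}
(1+U)(1-\xi)\leqslant1+2r\leqslant\ell .
\end{equation}
If $\xi'\leqslant\xi$, then $e\leqslant(1+V)\varepsilon'\leqslant\frac43(s-W)<\frac13$. Suppose that $G_1\geqslant K_1$. Then $X_0\leqslant-L$, and for $m\geqslant1$ we have $X_m\leqslant K_m-K_1^3/K_m^2\leqslant3(K_m-K_1)$. Thus $0=\sum w_mX_m\leqslant-L+3Le<0$, which is absurd. So $G_1<K_1$, and \eqref{e1} gives $\varepsilon\leqslant\frac65e\leqslant\frac85(s-W)$. This proves \eqref{claim} in the second case.

By \eqref{Wlow} and \eqref{claim}, $(1+W)(1-\nu)\geqslant1-\ell(s-W)>0$. Thus $\nu<1$, and $X_m,Y_m>0$ for all $m\geqslant1$. In the identity
\begin{equation}\label{par}
c_0/Z=\sum_{m\geqslant1}c_m/z_m
\end{equation}
all terms now lie in the open first quadrant. Hence $\delta<c_0/c_1\leqslant1/\bar c$, and the zero is of the first kind. It follows that $\bar cs^2<W<s\leqslant\delta<1/\bar c$.

\emph{Step 3. Proof of (1).} The quotient $(1-\ell s+\ell W)/(1+W)$ increases with $W$. Therefore
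$$1-\nu\geqslant\frac{1-\ell s(1-\bar cs)}{1+\bar cs^2}.$$
With $x:=\bar cs\in(0,1)$, the right-hand side is at least $(1-\frac85x(1-x))/(1+x^2)$. This exceeds $4/9$, because $52x^2-72x+25>0$. So $\nu<5/9$, and \eqref{e2} gives $1+V\leqslant3$ and $1+U\leqslant9(1+r+r^2)/(4+5r^2)\leqslant10/3$.

We also record that
\begin{equation}\label{ell4}
1-\nu\geqslant\ell/4 .
\end{equation}
Indeed, this follows from $3\ell\bar cs^2-4\ell s+4-\ell\geqslant0$. That inequality holds for all $s$, since $\ell\leqslant12\bar c/(4+3\bar c)$ for $1\leqslant\bar c\leqslant4$.

\emph{Step 4. Proof of (2).} Measure slopes in units of $\hat Y/\hat X$. For $m\geqslant2$ the slope of $z_m-z_1$ is $\frac{(1+V_m)(1+U)}{(1+V)(1+U_m)}$. By \eqref{e1} and $G_1<K_1$, it lies between
$$\varrho_-:=\frac{5}{6(1+V)}\qquad\text{and}\qquad \varrho_+:=\max\Big\{1,\frac{1+U}{1+V}\Big\}.$$
For the upper bound we used $\frac{1+V_m}{1+U_m}\leqslant\frac{1+xV}{1+xU}$ with $x=V_m/V\in(0,1]$. By (1), $\varrho_+/\varrho_-=\frac65\max\{1+U,1+V\}\leqslant4$.

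The slope of $z_1$ is $\varrho_1:=(1-\xi')/(1-\xi)$. If $\xi\leqslant\xi'$, then $\varrho_1\leqslant1$, and $\varrho_+/\varrho_1\leqslant\ell/(1-\nu)\leqslant4$ by \eqref{Ubd} and \eqref{ell4}. If $\xi'\leqslant\xi$, then $\varrho_1\geqslant1$, and $\varrho_1/\varrho_-\leqslant\frac85/(1-\nu)\leqslant4$ by \eqref{e2} and \eqref{ell4}. So $z_1$ and all the differences $z_m-z_1$ lie in a cone whose extreme slopes have ratio at most $4$. This cone contains $z_m$ for $m\geqslant1$, and also $Z=\sum_{m\geqslant1}w_mz_m$.

\emph{Step 5. Proof of (3).} By (2), the angle between any two of $Z,z_1,z_2,\dots$ is at most $\arctan\frac34$, so its cosine is at least $\frac45$. By \eqref{e1},
$$|z_m|\leqslant|z_m-z_0|\leqslant\tfrac65\tau_m|z_1-z_0|\leqslant\tfrac{12}5\tau_m|z_1| .$$
By \eqref{arith}, $\sum_{m\geqslant2}1/\tau_m\geqslant1$. Projecting \eqref{par} on the direction of $1/z_1$ gives $c_0/\delta\geqslant c_1(1+\frac45\cdot\frac5{12})=\frac43c_1$.
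\end{proof}

\subsection{Direction of crossing}

\begin{lem}\label{L4}
An imaginary zero of the first kind is simple. It satisfies $\Re\partial_\rho\lambda>0$ and $\Re\partial_Q\lambda<0$.
\end{lem}

\begin{proof}
\emph{Step 1. Formulas for the derivatives.} Let $\Delta_0:=0$ and $\Delta_m:=\arctan t_m-\arctan t$. For a sequence $f_m$ put
$$E[f_m]:=\sum_{m\geqslant0}\frac{c_mz_0^2}{c_0z_m^2}f_m=\sum_{m\geqslant0}w_me^{2i\Delta_m}f_m .$$
The equation $F=0$ says that $E[z_m]=0$, that is, $E[X_m]=iE[Y_m]$. Let $A_m:=G_m-iH_m$ and $\chi_m:=\gamma^2/(K_m^2+\gamma^2)$. At $\lambda=i\omega$ we compute
$$\rho\partial_\rho z_m=-A_m,\qquad Q\partial_Qz_m=-iT_m,\qquad \lambda\partial_\lambda z_m=B_m:=i(T_m+S_m)+2\chi_mA_m .$$
By implicit differentiation, $\rho\partial_\rho\lambda=i\omega E[A_m]/E[B_m]$ and $Q\partial_Q\lambda=-\omega E[T_m]/E[B_m]$, provided $E[B_m]\ne0$. So the lemma follows once we show that
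$$I_1:=\tfrac12\Im\big(E[B_m]\overline{E[A_m]}\big)>0,\qquad I_2:=\tfrac12\Re\big(E[B_m]\overline{E[T_m]}\big)>0 .$$

\emph{Step 2. Bounds for the phases.} By \eqref{weights}, $\pi_m:=w_mX_m/X$, $m\geqslant1$, is a probability distribution under which $\varrho_m:=t_m/t$ has mean $1$. By Lemma \ref{L3}, $\varrho_m\in[b,4b]$ for some $b\in[\frac14,1]$. The mean of a convex function of $\varrho_m$ is largest when the mass sits at $b$ and $4b$. Hence
\begin{gather*}
d:=\sum\pi_m(\varrho_m-1)_\pm\leqslant\frac{(1-b)(4b-1)}{3b}\leqslant\frac13,\\
\sum\pi_m\frac{(\varrho_m-1)^2}{\varrho_m+1}\leqslant\frac{2(1-b)(4b-1)}{(1+b)(1+4b)}\leqslant\frac29 .
\end{gather*}
Let $D_1:=\sum\pi_m\sin^2\Delta_m$ and $D_2:=\sum\pi_m\varrho_m\sin^2\Delta_m$. We have $|\sin\Delta_m|\leqslant|\varrho_m-1|/(\varrho_m+1)$. Using this, \eqref{weights} and $E[X_m]=iE[Y_m]$, we obtain
\begin{equation}\label{EX}
D_1+D_2\leqslant\tfrac29,\qquad E[X_m]=iE[Y_m]=-2XD_1-2iYD_2 .
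\end{equation}
Since $w_m\sin\Delta_m=XY\pi_m(\varrho_m-1)/(|Z||z_m|)$, we also have
\begin{equation}\label{Gam}
\sum w_m(\sin2\Delta_m)_\pm\leqslant\Gamma:=\frac{2dXY}{|Z||z_1|}.
\end{equation}
Lemma \ref{L3} gives $\delta\leqslant\frac34$, $rW\leqslant r\delta\leqslant\frac3{16}$, and $S_0=T_0+Y\leqslant\frac13\hat Y+\delta|z_1|\leqslant\frac32|z_1|$. Therefore
\begin{equation}\label{Gam2}
\Gamma\leqslant\tfrac14,\qquad X\Gamma\leqslant\tfrac12Y,\qquad rY\Gamma\leqslant\tfrac18X,\qquad S_0\Gamma\leqslant X .
\end{equation}
Recall also that $X<G_0$, $Y<S_0$, and $H_m\leqslant rH_0$ for $m\geqslant1$. Put $h:=H_0/S_0\in(0,1)$ and $\theta_{lm}:=2(\Delta_m-\Delta_l)$. By Lemma \ref{L3}, $\cos\theta_{lm}>0$.

We draw two consequences. First, $(\sin\theta_{lm})_+\leqslant(\sin2\Delta_m)_++(\sin2\Delta_l)_-$. So whenever $0\leqslant\sigma_{lm}\leqslant H_l(\omega+G_l/2)$,
\begin{equation}\label{pair}
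\begin{aligned}
\sum_{0\leqslant l<m}w_lw_m\sigma_{lm}\sin\theta_{lm}&\leqslant(1+2rW)\Gamma H_0(\omega+G_0/2)\\
&\leqslant\mathcal{E}G_0S_0,\qquad \mathcal{E}:=\tfrac{11}8h\big(\tfrac98-h\big)<\tfrac12 .
\end{aligned}
\end{equation}
Second, let $g_0=1$ and $0<g_m\leqslant1$, and write $E[g_mA_m]=\alpha-i\alpha'$. Then
$$\alpha=\Re E[g_mG_m]+\Im E[g_mH_m],\qquad \alpha'=\Re E[g_mH_m]-\Im E[g_mG_m].$$
By \eqref{Gam} and \eqref{Gam2},
\begin{equation}\label{alpha}
\begin{aligned}
Y\alpha&\leqslant(1+h/8)G_0S_0+S_0\sum_{m\geqslant1}w_mg_mG_m\cos2\Delta_m,\\
X\alpha'&\leqslant(h+1/2)G_0S_0+G_0\sum_{m\geqslant1}w_mH_m\cos2\Delta_m .
\end{aligned}
\end{equation}
Below we use the following relations, in which $l<m$:
\begin{equation}\label{chi}
\begin{gathered}
G_m/G_l=\chi_m/\chi_l,\qquad 0<\chi_l-\chi_m\leqslant\chi_l(1-\chi_m),\\
|A_m|=H_m\chi_m^{-1/2}=G_m(1-\chi_m)^{-1/2}.
\end{gathered}
\end{equation}

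\emph{Step 3. $I_1>0$.} Since $T_m=Y_m+S_m$, we have $E[B_m]=E[X_m+2iS_m+2\chi_mA_m]$. Take $g_m=1$. By \eqref{EX},
$$I_1=\Re\big(E[S_m-i\chi_mA_m]\overline{E[A_m]}\big)-D_2Y\alpha-D_1X\alpha' .$$
The first term equals
$$\sum_mw_m^2G_mS_m+\sum_{l<m}w_lw_m(\kappa_{lm}\cos\theta_{lm}-\sigma_{lm}\sin\theta_{lm}),$$
where
\begin{align*}
\kappa_{lm}&=S_mG_l+S_lG_m-(\chi_l-\chi_m)(G_mH_l-H_mG_l)\geqslant0,\\
\sigma_{lm}&=\omega(H_l-H_m)+(\chi_l-\chi_m)(G_lG_m+H_lH_m)\geqslant0 .
\end{align*}
By \eqref{chi},
$$(\chi_l-\chi_m)|A_l||A_m|\leqslant H_lG_l\sqrt{\chi_m(1-\chi_m)}\leqslant H_lG_l/2,$$
so \eqref{pair} applies. By \eqref{alpha} and the bounds on $W$ and $rW$, both $Y\alpha$ and $X\alpha'$ are at most $\frac{15}8G_0S_0$. Hence
$$I_1\geqslant\big(1-\tfrac12-\tfrac29\cdot\tfrac{15}8\big)G_0S_0>0 .$$

\emph{Step 4. $I_2>0$.} Using $T_m=Y_m+S_m$ and \eqref{EX}, we split $I_2=I_{21}+I_{22}$ with
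$$I_{21}:=XD_1\Re E[S_m]+YD_2\Im E[S_m],\qquad I_{22}:=\Re\big(E[\chi_mA_m]\overline{E[T_m]}\big).$$

We first show that $I_{21}\geqslant0$. By the definitions of $D_1$ and $D_2$,
$$I_{21}=\sum_{l\geqslant1}w_lX_l\sin^2\Delta_l\,\big(\Re E[S_m]+t_l\Im E[S_m]\big).$$
Fix $l$, and put
$$\Theta:=t_l\sum_{\Delta_m<0}w_m\frac{S_m}{S_0}|\sin2\Delta_m| .$$
By \eqref{Gam},
$$\Theta\leqslant4bt\Gamma\leqslant8bd\delta\leqslant2(1-b)(4b-1)\leqslant9/8 .$$
If $\Delta_m<0$, then $t$ and $t_l$ are at most $4t_m$. Consequently
$$t_l\tan|2\Delta_m|\leqslant4t_m\tan\big(2\arctan4t_m-2\arctan t_m\big)=\frac{24t_m^2(1+4t_m^2)}{1-t_m^2+16t_m^4}\leqslant9 .$$
Thus $\Re E[S_m]\geqslant S_0(1+\Theta/9)\geqslant S_0\Theta\geqslant-t_l\Im E[S_m]$, and so $I_{21}\geqslant0$.

For $I_{22}$ take $g_m=\chi_m/\chi_0$. By \eqref{EX},
$$I_{22}/\chi_0=\Re\big(E[g_mA_m]\overline{E[S_m]}\big)-2D_2Y\alpha-2D_1X\alpha' .$$
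The first term equals
$$\sum_mw_m^2g_mG_mS_m+\sum_{l<m}w_lw_m\big((g_lG_lS_m+g_mG_mS_l)\cos\theta_{lm}-\sigma_{lm}\sin\theta_{lm}\big),$$
where now $\sigma_{lm}=\omega(g_lH_l-g_mH_m)+(g_l-g_m)H_lH_m\geqslant0$. By \eqref{chi}, $(g_l-g_m)H_m\leqslant(1-\chi_m)H_m\leqslant G_m/2$, so \eqref{pair} applies again. Since $2D_1,2D_2<1$, the cosine terms with $l=0$ absorb the two sums in \eqref{alpha}. We are left with
$$\frac{I_{22}}{\chi_0G_0S_0}\geqslant1-\mathcal{E}-\frac49\max\Big\{1+\frac h8,\ h+\frac12\Big\}.$$
Now $\mathcal{E}+\frac49(1+\frac h8)<\frac12+\frac12$, and
$$\mathcal{E}+\tfrac49\big(h+\tfrac12\big)\leqslant h\big(2-\tfrac{11}8h\big)+\tfrac29\leqslant\tfrac8{11}+\tfrac29<1 .$$
Hence $I_{22}>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{Step 1. Fixed $a$ and $j$.} By Lemma \ref{L1}, the zeros of $F$ with $\Re\lambda\geqslant0$ stay in a compact set avoiding $0$, locally uniformly in $(\rho,Q)$. (The proof of Lemma \ref{L1}(1) works for any $a>0$.) On that set they are the zeros of the holomorphic function $z_0\cdots z_nF$ for large $n$. So they depend continuously on $(\rho,Q)$, and by Lemma \ref{L2} they keep their kind.

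Let $\mathfrak n(\rho,Q)$ be the number of zeros of the first kind with $\Re\lambda>0$, counted with multiplicity. It can change only when such a zero lies on the imaginary axis. By Lemma \ref{L4}, $\mathfrak n$ is nondecreasing in $\rho$ and nonincreasing in $Q$. If there is an imaginary zero of the first kind, a small increase of $\rho$ or a small decrease of $Q$ increases $\mathfrak n$.

For $\rho=0$ all $z_m$ have positive real part, so $F$ has no zero with $\Re\lambda\geqslant0$. For large $\rho$ we have $z_1(1)<0$. Let $\lambda_1$ be the largest real zero of $z_1$, and let $\lambda_0$ be the first zero of $z_0$ beyond $\lambda_1$. On $(\lambda_1,\lambda_0)$ we have $z_0<0<z_1<z_2<\cdots$, and $F$ passes from $+\infty$ to $-\infty$. At a zero in this interval, $c_0/|z_0|>c_1/z_1$, so the zero is of the first kind. Thus $\mathfrak n>0$ for large $\rho$.

It follows that $\rho_c:=\sup\{\rho:\mathfrak n(\rho,Q)=0\}$ lies in $(0,\infty)$, and that $\mathfrak n>0$ for all $\rho>\rho_c$. There is an imaginary zero $i\omega$ of the first kind at $\rho=\rho_c$, and there is none for $\rho<\rho_c$. Moreover, $\rho_c$ is strictly increasing in $Q$.

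Next we exclude an imaginary zero $i\omega'$ of the second kind at some $\rho'\leqslant\rho_c$. Regard $X_m$ and $Y_m$ as functions of $(\rho,\omega)$, and let
$$X_*:=4X_0+5X_1,\qquad Y_*:=\omega(4Y_0+5Y_1).$$
By Lemma \ref{L3}, both are positive at $(\rho_c,\omega)$ and both are negative at $(\rho',\omega')$. Both decrease in $\rho$. Also $X_*$ increases in $\omega$, while $Y_*$ decreases in $\omega$. So $X_*$ rules out $\omega'\geqslant\omega$, and $Y_*$ rules out $\omega'\leqslant\omega$.

By continuity from $\rho=0$, there is no zero with $\Re\lambda\geqslant0$ when $\rho<\rho_c$, and none with $\Re\lambda>0$ when $\rho=\rho_c$. The sets $\{\rho<\rho_c(Q)\}$ and $\{\rho>\rho_c(Q)\}$ are therefore open, so $\rho_c$ is continuous in $Q$.

\emph{Step 2. A lower bound.} At the zero $i\omega$ belonging to $\rho_c$, let $\langle f\rangle:=\sum_{m\geqslant0}w_mf_m/(1+W)$ and $\kappa:=\langle K\rangle>K_0$. By \eqref{weights},
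$$\kappa=\langle G\rangle,\qquad \beta(\kappa-a^2)=\omega+\langle H\rangle\leqslant\omega(1+P\kappa/K_0).$$
The second relation gives
\begin{equation}\label{gamlow}
\kappa\gamma^2\geqslant K_0(\kappa-a^2)\QQ/\pi^2 .
\end{equation}
The first relation and the concavity of $x\mapsto x/(1+\gamma^2x)$ give
$$\rho_c=\frac{\kappa}{\langle(K^2+\gamma^2)^{-1}\rangle}\geqslant\frac{\kappa}{\langle K^{-2}\rangle}+\kappa\gamma^2 .$$
Clearly $\kappa/\langle K^{-2}\rangle\geqslant a^6$. Apply \eqref{R0} to the eigenfunction $w=\lambda\eta$ of Lemma \ref{L2}, for which $K_m|\phi_m|^2$ is proportional to $w_m$. This gives $R_0^2a^2\sum|\phi_m|^2/K_m\leqslant\sum K_m^2|\phi_m|^2$, that is, $\kappa/\langle K^{-2}\rangle\geqslant R_0^2a^2$. Altogether,
\begin{equation}\label{low2}
\rho_c/a^2\geqslant\max\{R_0^2,a^4\}+\QQ(\kappa-a^2)/\pi^2 .
\end{equation}

Define $R_c(Q)^2:=\min\rho_c/a^2$, the minimum being over $j$ and $a=|k|>0$. By \eqref{low2} it is, locally in $Q$, a minimum of finitely many terms. So $R_c$ is continuous and strictly increasing. Assertions (1)--(3) follow from Step 1 and Lemma \ref{L2}, and \eqref{lower} follows from \eqref{low2}.

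If $R>R_0$, the self-adjoint problem with $Q=0$ has a positive eigenvalue, by \eqref{R0}. As in Lemma \ref{L2}, it is a zero of some $F$, and this zero persists for small $Q$. Hence $R_c(0+)=R_0$, and $R_c$ maps onto $(R_0,\infty)$.

\emph{Step 3. Proof of \eqref{asym}.} For $j=2$, \eqref{low2} gives $\rho_c/a^2\geqslant4\QQ$. So let $j=1$. Since $\sum_{m\geqslant0}1/K_m=\tanh(a/2)/(4a)$, we have
$$\mathcal{S}:=\sum_{m\geqslant1}\frac{c_m}{c_0(K_m-K_0)}=\frac{K_0}{\pi^2}\sum_{m\geqslant1}\frac{n_m^2}{(n_m^2-1)K_m}=\frac a{4\pi^2}+O(1).$$
Put $p:=\sum w_m(K_m-K_0)\geqslant LW$. By \eqref{par} and the Cauchy--Schwarz inequality, $p\,\mathcal{S}\geqslant1$. Hence
$$\kappa-K_0=\frac p{1+W}\geqslant\frac1{\mathcal{S}+1/L}\geqslant\frac{4\pi^2}{a+C}.$$
By \eqref{low2},
$$R_c^2\geqslant\QQ+\min_{a\geqslant0}\Big(a^4+\frac{4\QQ}{a+C}\Big)=\QQ+(5+o(1))\QQ^{4/5}.$$

For the upper bound, choose $k$ with $a=\QQ^{1/5}+O(1)$. By Lemma \ref{L3}(1),
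$$0<\kappa-K_0\leqslant X=O(1),\qquad G_0=a^2+O(1),\qquad H_0=O(\beta).$$
By \eqref{gamlow}, $1/\gamma=O(\QQ^{-1/2})$. Therefore
$$U,\,U_m\leqslant G_0/\gamma\to0,\qquad V_m\leqslant V\leqslant(1-r^3)H_0/(\beta L)\to0 .$$
So $X_m-X_0$ and $(Y_m-Y_0)/\beta$ both equal $(1+o(1))(K_m-K_0)$, uniformly in $m$. Averaging, we see that $X$ and $Y/\beta$ both equal $(1+o(1))(\kappa-K_0)$. As $\xi,\xi'<5/9$, it follows that $z_m=(1+o(1))(1-i\beta)(K_m-\kappa)$ uniformly in $m\geqslant0$. Then \eqref{par} gives $\kappa-K_0\leqslant(1+o(1))/\mathcal{S}$, and so $Y/\beta\leqslant(4\pi^2+o(1))/a$.

The relation $S_0=T_0+Y$ reads $\omega^2(1+PG_0/K_0)=Q(\pi^2+Y/\beta)$, and $G_0>K_0$. Hence $\gamma^2\leqslant\QQ\big(1+(4+o(1))/a\big)$. Finally,
$$R_c^2\leqslant\frac{G_0}{a^2}(K_0^2+\gamma^2)\leqslant\big(1+O(a^{-2})\big)\Big(a^4+\QQ+\frac{(4+o(1))\QQ}{a}\Big)=\QQ+(5+o(1))\QQ^{4/5}.$$
None of the constants in this step depends on $P$. \qed

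\section{Proof for stability of the transformed MB problem}\label{s4}

Throughout this section $Q>Q_c(R)$. By Theorem \ref{T1}, Lemma \ref{L1}(2) holds with $\sigma=0$.

\subsection{Linear estimates}

\begin{lem}\label{L5}
Let $(\eta^0,u^0,\vartheta^0)$ vanish on $\partial\Omega$, with $\dv\eta^0=\dv u^0=0$ and $\mathcal{I}<\infty$. Then the problem
\begin{equation}\label{lin}
\begin{cases}
\eta_{tt}-\Delta\eta_t-Q\partial_3^2\eta+\nabla q-R\vartheta e_3=f,\qquad\dv\eta=0,\\
P\vartheta_t-\Delta\vartheta-R\partial_t\eta_3=g,\qquad(\eta,\vartheta)|_{\partial\Omega}=0
\end{cases}
\end{equation}
with these initial data has a unique solution, and for $0<T\leqslant\infty$,
$$\G_T(\U)\lesssim\mathcal{I}+\|M(f,g)\|_{L^2(0,T;L^2)} .$$
\end{lem}

\begin{proof}
Uniqueness follows from the energy identity and Gronwall's lemma. So we may cut off $(f,g)$ after time $T$ and take $T=\infty$.

Let $\mathbb{S}$ be the Stokes operator, which commutes with $\Lambda$. Let $\varphi(t)$ be a compactly supported cutoff equal to $1$ near $0$. We subtract $\varphi\,(\eta^0+\int_0^te^{-s\mathbb{S}}u^0{\rm d}s)$ from $\eta$, and $\varphi\, e^{t\Delta}\vartheta^0$ from $\vartheta$. By maximal $L^2$ regularity, this reduces the problem to zero initial data.

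Take the Laplace transform in $t$ and fix $k$. This gives \eqref{res}, which we write after the Leray projection as $\mathcal{L}(\lambda)\hat{\U}=\hat{\mathcal F}$. The operator $\mathcal{L}$ is quadratic in $\lambda$, and
$$\|\mathcal{L}'(\lambda)\hat\U\|_0+\|\mathcal{L}''(\lambda)\hat\U\|_0\lesssim\la^2\mathcal{N}_\lambda(\hat\U).$$
Differentiating in $\lambda$ and using \eqref{resest}, we get by induction
$$\mathcal{N}_\lambda(\partial_\lambda^n\hat\U)\lesssim\sum_{l\leqslant n}\la^{2(n-l)}\|\partial_\lambda^l\hat{\mathcal F}\|_0\qquad(\Re\lambda\geqslant0,\ 0\leqslant n\leqslant N).$$
Multiply by $\la^{2N-2n}$, apply the Paley--Wiener and Plancherel theorems, and sum over $k$. We obtain a solution with zero initial data such that, for $0\leqslant n\leqslant N$,
\begin{align*}
\int_0^\infty\Big(&\|\Lambda^{2N-2n}((t^n\eta)_{tt},(t^n\vartheta)_t)\|_0^2\\
&+\|\Lambda^{2N-2n}((t^n\eta)_t,\,t^n\vartheta,\,\Lambda^{-2}t^n\eta)\|_2^2\Big){\rm d}t\lesssim\int_0^\infty\|M(f,g)\|_0^2\,{\rm d}t .
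\end{align*}
The symbol of $M$ is comparable to $\sum_{n\leqslant N}t^n\la^{2N-2n}$. So Leibniz's rule and induction on $n$ bound the integrals of $\|M(u_t,\vartheta_t)\|_0^2$ and $\|M(u,\vartheta)\|_2^2$.

In the integral of $\|M\eta\|_2^2/(1+t)^2$, the terms with $n\geqslant1$ are bounded by the estimate above at level $n-1$. The term with $n=0$ is bounded by Hardy's inequality, since $\eta=\int_0^tu$. The pressure is estimated from the equation. The supremum in $\G_\infty$ is controlled by the integrals and the data: differentiate in $t$, and use $0\leqslant\partial_tM\leqslant NM/(1+t)$.
\end{proof}

\subsection{Nonlinear estimates}

\begin{lem}\label{L6}
For $m=0,1$ we have $\|M(fg)\|_m\lesssim(1+t)^{-3/2}\|Mf\|_1\|Mg\|_m$.
\end{lem}

\begin{proof}
By Leibniz's rule it suffices to take $m=0$. The horizontal Fourier coefficients of $f$ satisfy
$$\|f_k\|_{L^\infty(0,1)}\lesssim\langle k\rangle^{-1/2}\big(\langle k\rangle\|f_k\|_{L^2}+\|f_k'\|_{L^2}\big).$$
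In each term of the convolution sum for $fg$, let $k$ be the larger and $k'$ the smaller of the two frequencies. Then $M(k+k')\lesssim M(k)$ and $\langle k\rangle^{-1/2}\leqslant\langle k'\rangle^{-1/2}$. Young's inequality and the Cauchy--Schwarz inequality give
$$\|M(fg)\|_0\lesssim\Big(\sum_{k'}\langle k'\rangle^{-1}M(k')^{-2}\Big)^{1/2}\|Mf\|_1\|Mg\|_0 .$$
Since $N\geqslant2$, we have $M(k')\geqslant\langle k'\rangle(1+t)^{3/2}$, and the lemma follows.
\end{proof}

Let $\B d$ denote the solution $w$ of the Stokes problem with $f=0$ and divergence $d$. The operator $\B$ commutes with $M$, and
\begin{equation}\label{Bop}
\|\B d\|_{m+2}\lesssim\|d\|_{m+1},\qquad \|\B\dv\Psi\|_m\lesssim\|\Psi\|_m\quad(\Psi\in H^1_0,\ m=0,1\text{ in the last bound}).
\end{equation}
The bound in $L^2$ follows by duality. If $(w,p)$ solves the Stokes problem with force $f$ and zero divergence, then $\int f\cdot\B\dv\Psi\,{\rm d}y=\int\Psi\cdot\nabla p\,{\rm d}y$.

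For any $\eta$ vanishing on $\partial\Omega$, with $u=\eta_t$, put
$$d(\eta):=1+\dv\eta-\det(I+\nabla\eta),\qquad \Psi:=(I-\A^T)u .$$
The function $d(\eta)$ has mean zero and consists of quadratic and cubic terms in $\nabla\eta$. By the Piola identity $\partial_j\A_{ij}=0$, we have
$$\partial_td(\eta)=\dv\Psi=(I-\A):\nabla u .$$

\subsection{Proof of Theorem \ref{T2}}

Consider the set of all $\U=(\eta,\vartheta,q)$ with the given initial and boundary values and with $\G_\infty(\U)\leqslant\varepsilon:=C_1\mathcal{I}\leqslant1$. It is nonempty for large $C_1$, as one sees by using the heat semigroup and a cutoff.

For such $\U$ we have $\|M\nabla\eta\|_1\lesssim\varepsilon(1+t)^{1/2}$. By Lemma \ref{L6}, multiplication by an entry of $\nabla\eta$ therefore has norm $\lesssim\varepsilon/(1+t)$ with respect to both $\|M\cdot\|_0$ and $\|M\cdot\|_1$. Consequently
\begin{align*}
&\|Md(\eta)\|_1+\|M(\nabla_\A-\nabla)q\|_0\lesssim\varepsilon(1+t)^{-1}(\|M\eta\|_2+\|M\nabla q\|_0),\\
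&\|M\dv\Psi\|_1+\|M(\Delta_\A-\Delta)(u,\vartheta)\|_0\lesssim\varepsilon\|M(u,\vartheta)\|_2,\\
&\|M\Psi_t\|_0\lesssim\varepsilon\|Mu_t\|_0+\|Mu\|_1^2 .
\end{align*}
Each right-hand side is $O(\varepsilon^2)$ in $L^2(0,\infty)$. Put $b:=\B d(\eta)$. By \eqref{Bop}, the quantities $\|Mb\|_2$, $\|Mb_t\|_2$ and $\|Mb_{tt}\|_0$ are also $O(\varepsilon^2)$ in $L^2(0,\infty)$.

The values $b(0)$ and $b_t(0)$ depend only on the data. The two constraints on the data say exactly that $\eta^0-b(0)$ and $u^0-b_t(0)$ are divergence-free. Let $(\tilde\eta,\tilde\vartheta,\tilde q)$ solve \eqref{lin} with initial data $(\eta^0-b(0),\,u^0-b_t(0),\,\vartheta^0)$ and
\begin{align*}
f&=(\Delta_\A-\Delta)u-(\nabla_\A-\nabla)q-b_{tt}+\Delta b_t+Q\partial_3^2b,\\
g&=(\Delta_\A-\Delta)\vartheta+R\,\partial_tb_3 .
\end{align*}
Define $\Phi(\U):=(\tilde\eta+b,\tilde\vartheta,\tilde q)$. By Lemma \ref{L5}, $\G_\infty(\Phi(\U))\lesssim\mathcal{I}+\varepsilon^2$. All the nonlinear terms are polynomials of degree at least two, so the same estimates give
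$$\G_\infty(\Phi(\U)-\Phi(\U'))\lesssim\varepsilon\,\G_\infty(\U-\U').$$
For large $C_1$ and small $\delta_0$, the map $\Phi$ is thus a contraction of our set. At its fixed point $\dv\eta=d(\eta)$, which means $\det(I+\nabla\eta)=1$. Differentiating in $t$ gives $\dv_\A u=0$. Hence the fixed point solves \eqref{MB}.

Conversely, any solution with finite $\G_T$ is a fixed point of $\Phi$ on $(0,T)$. It satisfies $\G_T\lesssim\mathcal{I}+\G_T^2$ as long as $\G_T\leqslant1$. Since $\G_T$ is continuous in $T$ and $\G_{0+}\lesssim\mathcal{I}$, it stays $\lesssim\mathcal{I}$. The contraction estimate on $(0,T)$ then gives uniqueness. \qed

\section{Proof for instability of the transformed MB problem}\label{s5}

We construct the solution as a convergent series of exponentials, following Lyapunov's first method. Truncated expansions of this type are a standard tool in hydrodynamic instability, see \cite{Gr}.

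\subsection{Linear instability}

Let $0<Q<Q_c(R)$. By Theorem \ref{T1} and Lemma \ref{L1}, there is an eigenvalue $\lambda$ with maximal real part $\sigma>0$. Let $\U^{\rm a}=(u^{\rm a},\vartheta^{\rm a},q^{\rm a})$ be the real part of the corresponding smooth solution of the linearized problem, built from the function $\phi$ of Lemma \ref{L2}. We have $k\ne0$, and none of $\phi,\phi',\phi'',\vartheta$ vanishes identically. So each quantity $\psi$ in Theorem \ref{T3} satisfies $\|\psi^{\rm a}(0)\|_{L^1}>0$.

Let $\Re\mu\geqslant2\sigma$. Solve \eqref{res} with $\mu$ in place of $\lambda$, and put $u=\mu\eta$. With $\|f\|_{m,\mu}:=\|f\|_m+|\mu|^{m/2}\|f\|_0$, we claim that
\begin{equation}\label{high}
\|(u,\vartheta)\|_{m+2,\mu}+\|\nabla q\|_{m,\mu}\lesssim\|(f,g)\|_{m,\mu}.
\end{equation}
Indeed, \eqref{resest} bounds $|\mu|^{(m+2)/2}\|(u,\vartheta)\|_0$ and $\|\Lambda^m(u,\vartheta)\|_2$ by the right-hand side. Apply \eqref{stokes} to
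$$-(1+Q/\mu)\Delta u+\nabla q=f+R\vartheta e_3-\mu u-(Q/\mu)\Delta_{\rm h}u,$$
and apply elliptic regularity to the equation for $\vartheta$. For any $\varepsilon>0$, interpolation gives
$$|\mu|\|u\|_m+\|\Delta_{\rm h}u\|_m\leqslant\varepsilon\|u\|_{m+2}+C_\varepsilon\big(|\mu|^{(m+2)/2}\|u\|_0+\|\Lambda^{m+2}u\|_0\big),$$
and the same holds for $\vartheta$. This proves \eqref{high}. The argument is made first for a single frequency $k$, where all the norms are finite, and then summed.

\subsection{Proof of Theorem \ref{T3}}

For integers $n,l\geqslant0$ with $n+l\geqslant1$, let $\mu_{nl}:=n\lambda+l\bar\lambda$. Then $\Re\mu_{nl}=(n+l)\sigma$, and $|\mu_{nl}|$ is comparable to $n+l$. Consider series
$$f=\sum e^{\mu_{nl}t}f_{nl},\qquad f_{ln}=\overline{f_{nl}},\qquad \tn f_m:=\sum\|f_{nl}\|_{m,\mu_{nl}}<\infty .$$
They converge for $t\leqslant0$ to real functions, and $\|f(t)\|_m\leqslant e^{\sigma t}\tn f_m$. By interpolation and the embedding $H^2\subset L^\infty$,
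\begin{gather*}
\tn{\nabla f}_m\lesssim\tn f_{m+1},\qquad \tn{f_t}_m\lesssim\tn f_{m+2},\qquad \tn{\partial_t^{-1}f}_m\lesssim\tn f_m,\\
\tn{fg}_m\lesssim\tn f_m\tn g_m\qquad(m\geqslant2),
\end{gather*}
where $\partial_t^{-1}:=\int_{-\infty}^t$.

Let $\U=(u,\vartheta,q)$ be such a series, vanishing on $\partial\Omega$ in its first two components, with
$$\tn\U:=\tn{(u,\vartheta)}_{m+2}+\tn{\nabla q}_m\leqslant1 .$$
Put $\eta:=\partial_t^{-1}u$, $\Psi:=(I-\A^T)u$ and $v:=\B\dv\Psi$. We have $\dv\Psi=(I-\A):\nabla u$ and $\Psi_t=(I-\A^T)u_t-\A_t^Tu$. So \eqref{Bop} gives
$$\tn v_{m+2}\lesssim\tn{\dv\Psi}_{m+1}+\tn{\Psi_t}_m\lesssim\tn\U^2 .$$
It follows that
\begin{align*}
f&:=(\Delta_\A-\Delta)u-(\nabla_\A-\nabla)q-v_t+\Delta v+Q\partial_3^2\partial_t^{-1}v,\\
g&:=(\Delta_\A-\Delta)\vartheta+Rv_3
\end{align*}
satisfy $\tn{(f,g)}_m\lesssim\tn\U^2$.

These two series contain only terms with $n+l\geqslant2$. We can therefore solve \eqref{res} term by term, and by \eqref{high} we obtain a series $(\tilde u,\tilde\vartheta,\tilde q)$ of norm $\lesssim\tn\U^2$. Differences are estimated in the same way. Hence, for small $\varepsilon>0$, the map
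$$\U\mapsto\varepsilon\U^{\rm a}+(\tilde u+v,\tilde\vartheta,\tilde q)$$
is a contraction of the ball of radius $2\varepsilon\tn{\U^{\rm a}}$. Its fixed point satisfies $\tn{\U-\varepsilon\U^{\rm a}}\lesssim\varepsilon^2$.

The fixed point solves the evolution equations in \eqref{MB}. It also satisfies $\dv u=\dv\Psi$, that is, $\dv_\A u=0$. So $\det(I+\nabla\eta)$ is independent of $t$, and letting $t\to-\infty$ shows that it equals $1$. Finally,
$$\|(\eta,u,\vartheta)(t)\|_{m+2}\lesssim\varepsilon e^{\sigma t},\qquad \|\psi(0)\|_{L^1}\geqslant\varepsilon\|\psi^{\rm a}(0)\|_{L^1}-C\varepsilon^2 .$$
Fixing $\varepsilon$ small completes the proof. \qed

\end{document}
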